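\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the parameterized linear formulation\\ of the integer hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A\in\Z^{m\times n}$ have entries of absolute value at most $\Delta$. Eisenbrand and Rothvoss (SODA 2026) proved that, while $b$ ranges over a residue class modulo a number $D=D(n,\Delta)$, the integer hull of $\{x\in\R^n : Ax\le b\}$ is given by inequalities whose left-hand sides are fixed and whose right-hand sides are affine in $b$. Their proof iterates the Chv\'atal-Gomory closure and relies on a bound on the Chv\'atal rank. We give a short, self-contained proof. It shows that $x$ lies in the integer hull if and only if its \emph{slack vector} $b-Ax$ dominates a convex combination of the vectors $(b-Az)\bmod D$ with $z\in\Z^n$. Apart from basic facts on polyhedra, the only tool is the \emph{pigeonhole principle}. The bound on $D$ drops from triple-exponential to double-exponential.
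\end{abstract}

\section{Introduction}

In \emph{integer programming} one maximizes a linear function over the integer points of a polyhedron
\[
  P(b)=\{x\in\R^n : Ax\le b\},
\]
where $A\in\Z^{m\times n}$ and $b\in\Z^m$. The task becomes a linear program as soon as one knows inequalities for the \emph{integer hull} $P(b)_I=\conv(P(b)\cap\Z^n)$, see, e.g.,~\cite{Sch86}.

We keep $A$ fixed and ask how these inequalities depend on $b$. By results of Wolsey~\cite{Wol81} and of Cook, Gerards, Schrijver and Tardos~\cite{CGST86}, their left-hand sides can be chosen once and for all. The right-hand sides involve rounding. For instance, the integer hull of $2x\le b$ is $x\le\lfloor b/2\rfloor$. This bound is not affine in $b$, but it becomes affine once the parity of $b$ is fixed. Eisenbrand and Rothvoss~\cite{ER26} discovered that every matrix behaves in this way.

\subsection*{Contribution}

We give an elementary proof of their theorem, with a smaller modulus. Throughout, $n$ and $\Delta$ are positive integers and $\|A\|_\infty=\max_{i,j}|A_{ij}|$.

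\begin{theorem}\label{thm:main}
There is a positive integer $D\le 2^{O((2n\Delta)^n)}$, determined by $n$ and $\Delta$, with the following property. If $A\in\Z^{m\times n}$ has pairwise distinct rows and $\|A\|_\infty\le\Delta$, then there are matrices $B\in\Z^{m'\times n}$, $C\in\Z^{m'\times m}$ and vectors $f_r\in\Z^{m'}$, one for each $r\in\{0,\dots,D-1\}^m$, such that
\[
  P(b)_I=\{x\in\R^n : Bx\le f_r+Cb\}
  \qquad\text{for all } b\in r+D\cdot\Z^m .
\]
The time needed to compute $D$, $B$, $C$ and all $f_r$ is bounded by a function of $n$ and $\Delta$.
\end{theorem}

\begin{remark}\label{rem:repeat}
The same $D$ works for matrices with repeated rows. The running time then depends on $m$ as well.
\end{remark}

The proof in~\cite{ER26} gives $D\le 2^{n^{(n\Delta)^{O(n^2)}}}$ (for $n\ge2$). It follows the right-hand sides through successive Chv\'atal-Gomory closures, and it terminates because the Chv\'atal rank is bounded in terms of $n$ and $\Delta$~\cite{CGST86}. That bound rests in turn on a proximity theorem, on a bound for the facet normals of $P(b)_I$ and, through~\cite{CCT87}, on the flatness theorem.

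A second approach to this periodicity goes through \emph{value functions}. Ligthart~\cite{Lig26} proved that the optimum value of an integer program in equality form agrees with a convex function on each residue class of right-hand sides. His result allows separable convex objectives, and his modulus is double-exponential in the number of equations. He derives midpoint convexity from the integer decomposition property of dilated polyhedra and then passes to convexity by means of Graver bases. For finite-valued functions, Jansen, Ohnesorge and Wambsganz~\cite{JOW26} and Kouteck\'y, Lassota and Ligthart~\cite{KLL26} carry out the second step with a theorem of Powers and Reznick~\cite{PR21} on lattice simplices.

The proof below needs none of these results. It writes down the integer hull explicitly and verifies the formula by one induction. Empty, unbounded and lower-dimensional hulls require no separate treatment.

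\subsubsection*{Applications}

The algorithms of~\cite{ER26} for 2-stage stochastic and 4-block integer programs use Theorem~\ref{thm:main} as a black box, so they can be run with the smaller modulus. In Section~\ref{sec:applications} we spell out our formula for systems in equality form. It gives explicit polyhedra for the \emph{convexity of integer cones}, a theorem of Cslovjecsek et al.~\cite{CKLPP24} that started this line of work.

\subsubsection*{Proof idea}

An integer point $z$ is feasible if its \emph{slack vector} $b-Az$ is nonnegative. We enlarge the set of these slack vectors by admitting every nonnegative integer vector that is \emph{congruent} modulo $D$ to some $b-Az$ with $z\in\Z^n$. The convex hull $G(b)$ of the enlarged set is a polyhedron that depends only on $b\bmod D$. Theorem~\ref{thm:main} therefore follows from the identity
\begin{equation}\label{eq:identity}
  P(b)_I=\{x\in\R^n : b-Ax\in G(b)\}.
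\end{equation}
To prove it, we write $b-Ax$ as an average of admitted vectors. If some slack of $x$ is \emph{large}, then that constraint is irrelevant for $x$, and we delete a row. If all slacks are \emph{small}, then one term of the average is small. A small term is the true slack vector of an integer point, and we delete that term.

Relaxing equations to congruences goes back to Gomory~\cite{Gom69}. Bell~\cite{Bel73} and Bell and Shapiro~\cite{BS77} showed that a sufficiently large finite group closes the duality gap of a given bounded integer program. Identity~\eqref{eq:identity} is a version of this in which one group serves all objectives and all right-hand sides. The two-point exchange in Lemma~\ref{lem:large} is familiar from test sets and proximity proofs~\cite{Gra75,CGST86}, and such exchanges also drive~\cite{Lig26}. That a good simultaneous approximation preserves inequalities with small integer coefficients is the idea behind the work of Frank and Tardos~\cite{FT87}.

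\section{Group polyhedra}\label{sec:group}

We use two textbook facts on polyhedra, see~\cite{Sch86}.
\begin{enumerate}
\item[i)] If $V\subseteq\Z^m$ is finite, then $\conv(V)+\R^m_{\ge0}$ is the solution set of a finite system of inequalities with integer coefficients. Fourier-Motzkin elimination computes such a system.
\item[ii)] A rational polyhedron is the convex hull of its rational points.
\end{enumerate}
Applied to the coefficients of a convex combination, ii) shows that a rational point in the convex hull of a set $X$ of integer vectors is an \emph{average} $\frac1k(v_1+\dots+v_k)$ of points $v_j\in X$, where repetitions are allowed.

Let $A\in\Z^{m\times n}$ with $\|A\|_\infty\le\Delta$ and let $D$ be a positive integer. For $b\in\Z^m$ we define
\[
  S(b)=\{s\in\Z^m_{\ge0} : s\equiv b-Az \pmod D \text{ for some } z\in\Z^n\}
\]
and $G(b)=\conv(S(b))$. This is a \emph{group polyhedron} in the sense of Gomory~\cite{Gom69}, for the finite group $\Z^m/(A\Z^n+D\Z^m)$. Both sets depend only on $b\bmod D$. Reducing each entry to $\{0,\dots,D-1\}$ shows that $S(b)=V(b)+D\cdot\Z^m_{\ge0}$ with the finite, nonempty set
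\[
  V(b)=\big\{(b-Az)\bmod D \;:\; z\in\{0,\dots,D-1\}^n\big\}.
\]
Taking convex hulls, we obtain
\begin{equation}\label{eq:G}
  G(b)=\conv(V(b))+\R^m_{\ge0}.
\end{equation}

\subsubsection*{Simultaneous approximation}

Set $N=(2n\Delta)^n$. Our tool is Dirichlet's approximation theorem in the following form. We include the classical proof.

\begin{lemma}[Dirichlet]\label{lem:dirichlet}
For each $y\in\R^n$ there are $q\in\{1,\dots,N\}$ and $g\in\Z^n$ with
\[
  \|A(qy-g)\|_\infty<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Cut $[0,1)^n$ into $N$ half-open cubes of side length $1/(2n\Delta)$. Two of the $N+1$ points $jy-\lfloor jy\rfloor$, $j=0,\dots,N$, lie in the same cube. Their difference has the form $qy-g$ with $1\le q\le N$, $g\in\Z^n$ and $\|qy-g\|_\infty<1/(2n\Delta)$. The claim follows because each row of $A$ has $\ell_1$-norm at most $n\Delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

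From now on we assume that
\begin{equation}\label{eq:D}
  D \text{ is divisible by each of } 1,\dots,N
  \qquad\text{and}\qquad D\ge 2mN^2 .
\end{equation}
This condition remains true when rows of $A$ are deleted.

\subsection{Small slacks and large slacks}

The first lemma says that an element of $S(b)$ close to the slack vector of a real point is the slack vector of an integer point.

\begin{lemma}\label{lem:small}
Let $b\in\Z^m$, $s\in S(b)$ and $x\in\R^n$ with $\|s-(b-Ax)\|_\infty\le mN$. Then $s=b-Az$ for some $z\in P(b)\cap\Z^n$.
\end{lemma}

\begin{proof}
Write $s=b-Au+Dw$ with $u\in\Z^n$ and $w\in\Z^m$, and put $y=(u-x)/D$. Then $D(w-Ay)=s-(b-Ax)$, and so $\|w-Ay\|_\infty\le mN/D\le 1/(2N)$. With $q$ and $g$ from Lemma~\ref{lem:dirichlet} one has
\[
  \|qw-Ag\|_\infty\le q\,\|w-Ay\|_\infty+\|A(qy-g)\|_\infty<1 .
\]
The vector $qw-Ag$ is integral, hence $qw=Ag$. Since $q$ divides $D$, the point $z=u-(D/q)g$ is integral, and $b-Az=b-Au+Dw=s\ge0$.
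\end{proof}

The second lemma says that a constraint with large slack at $x$ has no influence on whether $x$ lies in the integer hull.

\begin{lemma}\label{lem:large}
Let $b\in\Z^m$, let $(a^T,\beta)$ be a row of $(A,b)$, and let $\tilde P$ be the polyhedron defined by the other rows. If $x\in\tilde P_I$ is rational and $a^Tx\le\beta-N$, then $x\in P(b)_I$.
\end{lemma}

\begin{proof}
Write $x$ as an average of points $z_1,\dots,z_\ell\in\tilde P\cap\Z^n$. Keeping $\ell$ fixed, choose these points so that the nonnegative integer $\sum_j(a^Tz_j)^2$ is minimal. It suffices to show that $a^Tz_j\le\beta$ for all $j$.

Suppose that one of the points, call it $v$, has $a^Tv>\beta$. Another one, call it $u$, has $a^Tu\le a^Tx\le\beta-N$. Thus $h=a^T(v-u)$ is larger than $N$. Apply Lemma~\ref{lem:dirichlet} to $y=(v-u)/h$. As $0<q<h$, the points $u+qy$ and $v-qy$ lie on the segment from $u$ to $v$, and hence in $\tilde P$. The integer points $u+g$ and $v-g$ therefore violate each constraint of $\tilde P$ by less than $1/2$. Since the constraints have integer data, both points lie in $\tilde P$.

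Likewise, the integer $a^Tg$ differs from $a^T(qy)=q$ by less than $1/2$, so $a^Tg=q$. Replacing $u,v$ by $u+g,v-g$ preserves the average and changes the sum of squares by
\[
  (a^Tu+q)^2+(a^Tv-q)^2-(a^Tu)^2-(a^Tv)^2=-2q(h-q)<0 .
\]
This contradicts minimality.
\end{proof}

\subsection{Linearity of the integer hull}

We can now prove identity~\eqref{eq:identity}.

\begin{theorem}\label{thm:section}
Let $A\in\Z^{m\times n}$ with $\|A\|_\infty\le\Delta$ and let $D$ satisfy~\eqref{eq:D}. Then, for every $b\in\Z^m$,
\[
  P(b)_I=\{x\in\R^n : b-Ax\in G(b)\}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:G}, the set on the right is a rational polyhedron. It contains every $z\in P(b)\cap\Z^n$, because $b-Az\in S(b)$, and so it contains $P(b)_I$. For the reverse inclusion it is enough to treat its rational points. So let $x\in\Q^n$ and
\begin{equation}\label{eq:average}
  b-Ax=\tfrac1k(s_1+\dots+s_k)\qquad\text{with } s_1,\dots,s_k\in S(b).
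\end{equation}
We show that~\eqref{eq:average} implies $x\in P(b)_I$ by induction on $m+k$, for all $A$, $b$ and $x$ at once, with $n$, $\Delta$ and $D$ fixed. If $m=0$, then there are no constraints and $P(b)_I=\R^n$. Let $m\ge1$.

\medskip\noindent
\emph{Case 1: some entry of $b-Ax$ is at least $N$.} Delete this row from $A$, from $b$ and from each $s_j$. Then~\eqref{eq:average} holds for the smaller system. By induction, $x$ lies in the integer hull of that system, and Lemma~\ref{lem:large} gives $x\in P(b)_I$.

\medskip\noindent
\emph{Case 2: all entries of $b-Ax$ are less than $N$.} The vectors $s_j$ are nonnegative, so the average of their $\ell_1$-norms is $\|b-Ax\|_1\le mN$. After renumbering, $\|s_k\|_1\le mN$. Both $s_k$ and $b-Ax$ now lie in $[0,mN]^m$, and Lemma~\ref{lem:small} yields a point $z\in P(b)\cap\Z^n$ with $s_k=b-Az$.

If $k=1$, then $Ax=Az$. Choose a positive integer $t$ such that $t(x-z)$ is integral. Then $x$ lies on the segment between the integer points $z$ and $z+t(x-z)$ of $P(b)$.

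If $k\ge2$, then the rational point $x'=(kx-z)/(k-1)$ satisfies
\[
  b-Ax'=\tfrac1{k-1}(s_1+\dots+s_{k-1}).
\]
By induction $x'\in P(b)_I$, and therefore $x=\frac{k-1}{k}x'+\frac1kz\in P(b)_I$.
\end{proof}

It remains to write the finitely many polyhedra $G(r)$ with a common constraint matrix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the rows of $A$ are distinct, $m\le(2\Delta+1)^n\le N^2$. Hence
\begin{equation}\label{eq:choice}
  D=2N^4\cdot\lcm\{1,\dots,N\}
\end{equation}
satisfies~\eqref{eq:D}. Chebyshev's estimate $\lcm\{1,\dots,N\}\le2^{O(N)}$ gives the stated bound on $D$.

For each $r\in\{0,\dots,D-1\}^m$, compute an integer system $C_rs\ge d_r$ that describes $G(r)$. By~\eqref{eq:G}, the entries of $C_r$ are nonnegative. Stack all matrices $C_r$ into one matrix $C$. For each row $c^T$ of $C$, let the corresponding entry of $f_r$ be the integer
\[
  -\min\{c^Tv : v\in V(r)\}.
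\]
As $C$ is nonnegative, the inequalities $Cs+f_r\ge0$ are valid for $G(r)$. They also imply $C_rs\ge d_r$. Thus $G(r)=\{s\in\R^m : Cs+f_r\ge0\}$.

Put $B=CA$. For $b\in r+D\cdot\Z^m$ one has $G(b)=G(r)$, and Theorem~\ref{thm:section} gives
\[
  P(b)_I=\{x\in\R^n : C(b-Ax)+f_r\ge0\}=\{x\in\R^n : Bx\le f_r+Cb\}.
\]
The construction handles $D^m$ sets $V(r)$, each consisting of at most $D^n$ vectors in $\{0,\dots,D-1\}^m$. Its running time is therefore bounded in terms of $n$ and $\Delta$.
\end{proof}

To justify Remark~\ref{rem:repeat}, let $D$ be as in~\eqref{eq:choice} and let $b$ be given. From each set of equal rows of $A$, keep one with the smallest right-hand side. This leaves at most $N^2$ rows and does not change $P(b)$. The condition $b-Ax\in G(b)$ passes to the subsystem, so it implies $x\in P(b)_I$ by Theorem~\ref{thm:section}. The other inclusion holds for every $D$. Hence~\eqref{eq:identity} is valid for $A$, and $B$, $C$ and $f_r$ are constructed as before.

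\section{Applications}\label{sec:applications}

For systems in equality form, identity~\eqref{eq:identity} says that one may relax the equations to congruences, take the convex hull, and then impose the equations again.

\begin{corollary}\label{cor:equality}
Let $W\in\Z^{d\times n}$ with $\|W\|_\infty\le\Delta$ and let $D$ be as in~\eqref{eq:choice}. For $r\in\Z^d$ put $K_r=\conv\{z\in\Z^n_{\ge0} : Wz\equiv r\pmod D\}$. Then, for all $b\in r+D\cdot\Z^d$,
\[
  \conv\{z\in\Z^n_{\ge0} : Wz=b\}=\{x\in K_r : Wx=b\}.
\]
\end{corollary}

\begin{proof}
The inclusion ``$\subseteq$'' is clear. Conversely, let $Wx=b$, where $x$ is a convex combination of points $z_j\in\Z^n_{\ge0}$ with $Wz_j\equiv b\pmod D$. In the system $Wx\le b$, $-Wx\le-b$, $-x\le0$, the slack vector of $x$ is $(0,0,x)$. It is a convex combination of the nonnegative vectors $(0,0,z_j)$, each of which is congruent to the slack vector of $z_j$. Now apply~\eqref{eq:identity}.
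\end{proof}

As in~\eqref{eq:G}, the set $K_r$ is a polyhedron, possibly empty. By Corollary~\ref{cor:equality}, a vector $b\in r+D\cdot\Z^d$ belongs to the \emph{integer cone} $\{Wz : z\in\Z^n_{\ge0}\}$ exactly if it belongs to the polyhedron $\{Wx : x\in K_r\}$. Removing repeated columns does not change the integer cone and ensures $n\le(2\Delta+1)^d$, so $D$ can be chosen in terms of $d$ and $\Delta$. This recovers the convexity of integer cones~\cite{CKLPP24}. The modulus obtained in this way is triple-exponential in $d$, so for this statement the double-exponential bound of~\cite{CKLPP24} remains the better one.

\end{document}
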